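\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Ga}{\mathcal{G}}
\newcommand{\PSPACE}{\textup{\textsf{PSPACE}}}
\newcommand{\Lm}[1]{\textcolor{blue}{#1}}
\newcommand{\Rm}[1]{\textcolor{red}{#1}}

\title{A short proof that Maker-Maker games of rank~$4$\\ are \PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an achievement positional game, two players alternately pick vertices, one trying to complete a blue edge and the other a red edge. Galliot and S\'enizergues proved that it is \PSPACE-complete to decide whether the blue player wins moving first, even when blue edges have two or three vertices and red edges are disjoint pairs. They deduced that Maker-Maker games of rank~$4$ are \PSPACE-complete. We give a short proof of both results. Our reduction from quantified Boolean formulas uses six vertices per pair of variables and two per clause, and its analysis needs only forced moves and a pairing. In the games it produces, the blue hypergraph is $3$-uniform and the red edges form a perfect matching.
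\end{abstract}

\section{Introduction}

\textbf{Positional games.} In a positional game \cite{HJ,ES}, two players alternately pick the vertices of a hypergraph, and a player \emph{fills} an edge by picking all of its vertices. Under the \emph{Maker-Maker} convention, the game goes to whoever fills an edge first, and is drawn if nobody does. Under the \emph{Maker-Breaker} convention, only one player tries to fill an edge, and the other wins by stopping him. A hypergraph has \emph{rank}~$k$ if no edge has more than $k$ vertices, and is \emph{$k$-uniform} if every edge has exactly $k$.

\medskip
\textbf{Unified achievement games.} Galliot and S\'enizergues \cite{GSunified} brought the two conventions into one framework by giving the players separate families of edges, blue for Left and red for Right. These \emph{achievement positional games} also describe the middle of a Maker-Maker game, where a partly picked edge is of use to one player at most.

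\medskip
\textbf{Algorithmic complexity.} Schaefer \cite{Schaefer} proved that Maker-Breaker games of rank~$11$ are \PSPACE-complete. The rank was lowered to~$6$ by Rahman and Watson \cite{RW}, to~$5$ by Koepke \cite{Koepke} and to~$4$ by Galliot \cite{Galliot}, whereas rank~$3$ is tractable \cite{GGS}. A reduction of Byskov \cite{Byskov} carries hardness over to Maker-Maker games, but raises the rank by one.

Maker-Maker games of rank~$4$ were first shown to be \PSPACE-complete by Galliot and S\'enizergues \cite{GS}. Their main theorem is the hardness of achievement positional games with blue edges of size~$2$ or~$3$ and disjoint red edges of size~$2$. To our knowledge, theirs is the only previous proof of that theorem. It uses $15$ vertices per pair of variables, $14$ more per clause and five types of edges, and it relies on a lemma about ``greedy moves'' to justify the exchanges that transmit truth values to the clauses. Galliot \cite{Galliot} later strengthened the Maker-Maker result to $4$-uniform hypergraphs. His reduction from Generalized Geography has seven types of gadgets, and does not yield the theorem on blue and red edges.

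\medskip
\textbf{Our contribution.} We reprove the theorem of \cite{GS}, in a slightly stronger form, with $6$ vertices per pair of variables, $2$ per clause, three types of blue edges and a red perfect matching. The only outside result we use is the \PSPACE-hardness of quantified Boolean formulas.

Three ideas come from \cite{GS}: organizing the proof around a prescribed ``regular play'', restraining Right with trap-edges, and passing to the Maker-Maker convention with two extra vertices. Forcing sequences around a cycle are also familiar from games of rank~$3$ \cite{GGS}. The savings come from two changes. First, Left is the player who wants to satisfy the formula, so that one cycle can test all the clauses, reading the truth values directly from the literals he owns. Second, the move by which Left sets a variable is also the move that arms the traps, and no guiding sequence is needed to make him follow the order of the variables: if he skips some, Right sets them herself.

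Section~\ref{sec:prelim} states the two results and derives the second from the first. Section~\ref{sec:proof} gives the reduction, and Section~\ref{sec:conclusion} closes with a few remarks.

\section{Preliminaries and statements of the main results}\label{sec:prelim}

\subsection{Definitions}

An \emph{achievement positional game} $\Ga=(V,E_L,E_R)$ consists of a finite set $V$ and two families of nonempty subsets of $V$, the \emph{blue edges} $E_L$ and the \emph{red edges} $E_R$. Left (he) and Right (she) alternately pick a \emph{free} vertex, that is, one not picked before, and then \emph{own} it. The game stops as soon as Left fills a blue edge or Right fills a red edge, and that player wins. If the free vertices run out first, it is a draw. The Maker-Maker game on a hypergraph $(V,E)$ is the game $(V,E,E)$. In this paper Left always moves first.

A set of vertices is \emph{intact} if all of them are free. A blue edge is \emph{dead} if Right owns one of its vertices, and a red edge is \emph{dead} if Left does. Other edges are \emph{alive}. When the red edges form a perfect matching of $V$, the \emph{mate} of a vertex is the other vertex of its red edge.

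\subsection{Elementary strategic principles}

A player \emph{threatens} a free vertex $v$ if picking $v$ would win the game for that player. Suppose that the player about to move has no threat. If the opponent threatens $v$, then picking $v$ is \emph{forced}, since any other move loses at once. If the opponent threatens two vertices, then every move loses. When checking a strategy, we may therefore assume that the other player makes all forced moves. Beyond this we only need the classical pairing argument.

\begin{lemma}[Pairing Strategy]\label{lem:pairing}
Suppose that Left is to move, and that $\Pi$ is a family of disjoint intact pairs such that every alive blue edge contains a pair of $\Pi$. Then Right can prevent Left from winning.
\end{lemma}

\begin{proof}
When Left picks a vertex in a pair of $\Pi$ whose other vertex is free, Right picks that other vertex. Otherwise she plays arbitrarily. Left never owns a whole pair, so he never fills a blue edge.
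\end{proof}

\subsection{Statement of the main results}

\begin{theorem}\label{thm:main}
It is \PSPACE-complete to decide whether Left, moving first, wins an achievement positional game whose blue edges have size~$2$ or~$3$ and whose red edges are pairwise disjoint and of size~$2$. This remains true if all blue edges have size~$3$ and the red edges form a perfect matching.
\end{theorem}

\begin{corollary}\label{cor:mm}
It is \PSPACE-complete to decide whether the first player wins the Maker-Maker game on a hypergraph of rank~$4$.
\end{corollary}

Both problems lie in \PSPACE, because a play lasts at most $|V|$ moves and the game tree can be searched depth first. Only hardness needs a proof.

\begin{proof}[Proof of Corollary~\ref{cor:mm} assuming Theorem~\ref{thm:main}]
We use the construction of \cite{GS}. Let $\Ga=(V,E_L,E_R)$ be as in the last sentence of the theorem. Add two vertices $a,b$, and consider the Maker-Maker game whose edges are $\{a,b\}$, the sets $e\cup\{a\}$ for $e\in E_L$, and the sets $e\cup\{b\}$ for $e\in E_R$. It has rank~$4$. If Left opens with $a$, then Right is forced to pick $b$, and what remains is $\Ga$. So it suffices to show that no other opening wins for Left.

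If he opens with $b$, then Right picks $a$. If he opens with $u\in V$, then Right picks $a$, Left is forced to pick $b$, and Right picks the mate of $u$. In both cases, every edge that Left can still fill contains an intact pair of $E_R$, and Lemma~\ref{lem:pairing} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We reduce from the following problem, which is \PSPACE-complete \cite{SM}: decide the truth of
\[
\Psi \;=\; \exists x_1\,\forall y_1\,\cdots\,\exists x_n\,\forall y_n\;\; \phi,
\]
where $\phi=c_1\wedge\dots\wedge c_m$ is in conjunctive normal form. We may assume that $m\ge2$, that no clause contains two opposite literals, and, after appending two unused variables, that $x_n$ and $y_n$ do not occur in $\phi$. As usual, we imagine that Satisfier sets the $x_i$ and Falsifier sets the $y_i$, in the order of the quantifiers. A valuation of an initial segment of the variables is \emph{winning for Satisfier} if the remaining quantified formula is true, and \emph{winning for Falsifier} otherwise.

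\subsection{Idea of the construction}

Literals will be vertices, and a literal is true when Left owns it. In round~$i$, Left picks $x_i$ or $\bar x_i$. This prepares a \emph{fork}, a move that would make two threats at once, and the only way for Right to survive is to set $y_i$. The clauses are placed around a cycle. Left can run around the whole cycle with forcing moves exactly when he owns a literal of every clause, and he can then use the fork of the spare round~$n$ without giving Right the time to defuse it. If his run stops halfway, Right gets a move to spare. Since a move in an intact red edge forces a reply, this is enough for her to destroy all the forks.

\subsection{Definition of the game}

The vertex set of $\Ga$ is the union of the \emph{variable gadgets} $V_1,\dots,V_n$ and of a set $Z$, where
\[
V_i=\{x_i,\bar x_i,\,y_i,\bar y_i,\,w_i,\bar w_i\},\qquad Z=\{p_1,q_1,\dots,p_m,q_m\}.
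\]
The red edges are the pairs $\{x_i,\bar x_i\}$, $\{y_i,\bar y_i\}$, $\{w_i,\bar w_i\}$ and $\{p_j,q_j\}$, which form a perfect matching. Put $p_{m+1}=p_1$ and
\[
X_i=\{x_i,\bar x_i\},\qquad U_i=\{w_i,\bar w_i\}\cup V_{i+1}\cup\dots\cup V_n\cup Z .
\]
The blue edges, for $1\le i\le n$ and $1\le j\le m$, are as follows (see Figure~\ref{fig:gadgets}).
\begin{itemize}[itemsep=2pt]
\item \emph{Trap-edges of index $i$:} $\{x_i,\bar x_i,u\}$ for every $u\in U_i$.
\item \emph{Fork-edges of index $i$:} $\{x,y_i,\bar y_i\}$, $\{x,y_i,\bar w_i\}$ and $\{x,\bar y_i,w_i\}$ for both $x\in X_i$.
\item \emph{Clause-edges of $c_j$:} $\{\ell,q_j,p_{j+1}\}$ for every literal $\ell$ of $c_j$.
\end{itemize}
They all have size~$3$, and $\Ga$ can be built in polynomial time.

We call $\{q_j,p_{j+1}\}$ the \emph{gate} of $c_j$. Gates and red edges alternate along a cycle through all of $Z$. We call $\{y_i,w_i\}$ and $\{\bar y_i,\bar w_i\}$ the two \emph{sides} of $V_i$. A fork-edge of index~$i$ has one vertex in $X_i$ and one in each side, so all these edges are dead once Right owns a side of $V_i$. Exchanging the two sides preserves the red edges, trap-edges and fork-edges; this is the symmetry we refer to below.

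\begin{figure}[ht]
\centering
\begin{tikzpicture}[vtx/.style={circle,draw,inner sep=0pt,minimum size=7mm},
  be/.style={blue,thick}, re/.style={red,thick,dashed}]
\node[vtx] (y) at (0,1) {$y_i$};
\node[vtx] (yb) at (0,-1) {$\bar y_i$};
\node[vtx] (wb) at (2,1) {$\bar w_i$};
\node[vtx] (w) at (2,-1) {$w_i$};
\node[vtx] (x) at (3.4,0) {$x'$};
\draw[be] (x)--(wb) (wb)--(y) (y)--(yb) (yb)--(w) (w)--(x);
\draw[re] (y) to[bend right=45] (yb);
\draw[re] (w)--(wb);
\foreach \h in {-0.6,-0.2,0.2,0.6} {\draw[be] (x)--(4.8,\h); \fill (4.8,\h) circle (1.5pt);}
\node[right,align=left] at (4.9,0) {\small rest\\[-2pt] \small of $U_i$};
\begin{scope}[xshift=9.5cm]
\node[vtx] (p1) at (180:1.4) {$p_1$};
\node[vtx] (q1) at (120:1.4) {$q_1$};
\node[vtx] (p2) at (60:1.4) {$p_2$};
\node[vtx] (q2) at (0:1.4) {$q_2$};
\node[vtx] (p3) at (300:1.4) {$p_3$};
\node[vtx] (q3) at (240:1.4) {$q_3$};
\draw[re] (p1)--(q1) (p2)--(q2) (p3)--(q3);
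\draw[be] (q1)--(p2) (q2)--(p3) (q3)--(p1);
\node at (90:1.5) {$c_1$};
\node at (330:1.55) {$c_2$};
\node at (210:1.55) {$c_3$};
\end{scope}
\end{tikzpicture}
\caption{Left: what remains of the edges of index~$i$ once Left owns one vertex of $X_i$, the other being $x'$. Right: the cycle on $Z$ for $m=3$, with each gate labeled by its clause. Red edges are dashed.}\label{fig:gadgets}
\end{figure}

\subsection{Regular play}

For $1\le i\le n+1$, a position is \emph{regular of level $i$} if Left is to move, the set $V_i\cup\dots\cup V_n\cup Z$ is intact, and for every $k<i$ each player owns one vertex of $X_k$ and one side of $V_k$. Its \emph{valuation} makes true the literals that Left owns. The starting position is regular of level~$1$.

In such a position, the blue edges of index less than $i$ are dead and those of index at least $i$ are intact. Every gate is intact, and every red edge is dead or intact. In particular, nobody has a threat.

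\emph{Round $i$ of regular play} starts from a regular position of level $i\le n$. Left picks some $x\in X_i$, whose mate we denote by $x'$. The players then follow one of two lines, at Right's choice:
\[
\Lm{x}\to\Rm{y_i}\to\Lm{\bar y_i}\to\Rm{w_i}\to\Lm{\bar w_i}\to\Rm{x'}
\qquad\text{or}\qquad
\Lm{x}\to\Rm{\bar y_i}\to\Lm{y_i}\to\Rm{\bar w_i}\to\Lm{w_i}\to\Rm{x'}.
\]
The result is a regular position of level $i+1$, in which Left has chosen the value of $x_i$ and Right has then chosen the value of $y_i$.

\begin{claim}\label{cl:forced}
The last four moves of a round of regular play are forced.
\end{claim}

\begin{proof}
The gates and the edges of index greater than $i$ stay intact, so the only blue edges that can give a threat have index~$i$. By symmetry, consider the first line. After $y_i$, Left has no threat and Right threatens $\bar y_i$. After $\bar y_i$, Right has no threat and Left threatens $w_i$. After $w_i$, the fork-edges of index~$i$ are dead and Left owns no vertex of $U_i$, so he has no threat, while Right threatens $\bar w_i$. After $\bar w_i$, Right has no threat and Left threatens $x'$ through a trap-edge.
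\end{proof}

\subsection{Optimality of regular play}

We now show that leaving regular play helps neither player. The two claims below say that Left wins $\Ga$ if and only if $\Psi$ is true, which proves Theorem~\ref{thm:main}.

\begin{claim}\label{cl:left}
If $\Psi$ is true, then Left has a winning strategy on $\Ga$.
\end{claim}

\begin{proof}
In each round $i<n$, Left picks the literal $x\in X_i$ that keeps the valuation winning for Satisfier. If Right replies with $y_i$ or $\bar y_i$, then the round is completed by Claim~\ref{cl:forced}. Suppose that she picks another vertex $v$, so that $v=x'$ or $v\in U_i$. If $v\in U_i$, then Left picks the mate of $v$. This mate also lies in $U_i$, so he threatens $x'$ and Right is forced to pick it. In both cases Left is now to move, Right has no threat, and she has picked nothing but $v$ and $x'$ in this round. By symmetry, assume $v\neq\bar w_i$. Left picks $y_i$. Either this fills $\{x,y_i,\bar w_i\}$, or he threatens both $\bar y_i$ and $\bar w_i$. He wins either way.

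We may thus assume that play reaches a regular position of level~$n$ whose valuation is winning for Satisfier. As $x_n$ and $y_n$ do not occur in $\phi$, Left owns a literal of every clause. Hence picking $q_j$ threatens $p_{j+1}$, and he can play
\[
\Lm{q_1}\to\Rm{p_2}\to\Lm{q_2}\to\cdots\to\Rm{p_m}\to\Lm{q_m}\to\Rm{p_1}\to\Lm{x_n}\to\Rm{\bar x_n}\to\Lm{y_n}.
\]
Right never has a threat on her turn, since Left then owns the mate of each of her vertices. So all her moves are forced, the last one by the trap-edge $\{x_n,\bar x_n,q_1\}$. In the end Left threatens both $\bar y_n$ and $\bar w_n$, and wins.
\end{proof}

\begin{claim}\label{cl:right}
If $\Psi$ is false, then Right can prevent Left from winning on $\Ga$.
\end{claim}

\begin{proof}
Call $V_k$ \emph{quiet} if the vertices that Left owns in $V_k$, if any, all lie in one side. In that case no edge of index~$k$ contains two of his vertices: a trap-edge has only one vertex outside $X_k$, and the two vertices of a fork-edge outside $X_k$ lie in opposite sides. Therefore,
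\begin{equation}\tag{$*$}\label{eq:quiet}
\text{\emph{a quiet $V_k$ gives no threat through an edge of index $k$.}}
\end{equation}
Likewise, an intact gate gives no threat through the clause-edges that contain it. As long as Left has no threat, a move by Right in an intact red edge forces him to pick the mate. We say that Right \emph{takes a side} of an intact $V_k$ when she picks the two vertices of that side in this way. Left receives the other side, $V_k$ stays quiet, and Right is to move again.

We prove by downward induction on $i$ that Right can prevent Left from winning in every regular position of level~$i$ whose valuation is winning for Falsifier. The claim is the case $i=1$. Left has no threat in such a position, so his next move $u$ does not win. There are three cases, of which only the last can occur when $i=n+1$.

\medskip
\emph{Case 1: $u\in X_h$ for some $h\ge i$.} Right first plays the skipped rounds herself. For $k=i,\dots,h-1$ in turn, she decides that $x_k$ will be true and finds a value of $y_k$ that keeps the valuation winning for Falsifier. She takes the side of $V_k$ that gives $y_k$ this value, and then picks $\bar x_k$, to which Left replies $x_k$.

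Left has no threat during this process, so his replies are indeed forced. The gates are intact. The edges of index~$h$ avoid the earlier gadgets, so they contain no vertex of his other than $u$. For every other $k\ge i$, the gadget $V_k$ is quiet until he picks $x_k$, and by then all edges of index~$k$ are dead.

The position is now the same as if Left had just picked $u$ in a regular position of level~$h$ whose valuation is winning for Falsifier. Right picks $y_h$ or $\bar y_h$ so that the valuation stays winning for Falsifier. By Claim~\ref{cl:forced}, play reaches a regular position of level $h+1$, and the induction hypothesis applies.

\medskip
\emph{Case 2: $u$ lies in a side of $V_h$ for some $h\ge i$.} Right takes a side of every $V_k$ with $k\ge i$ and $k\neq h$. She then picks the two vertices of the side of $V_h$ that does not contain $u$, keeping the mate of $u$ for last. Throughout, $V_i,\dots,V_n$ are quiet and the gates are intact, so Left has no threat by~\eqref{eq:quiet}, and each of her moves but the last forces him to pick its mate. Now Left is to move and all fork-edges are dead. Lemma~\ref{lem:pairing} applies to the pairs $X_i,\dots,X_n$ together with the gates.

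\medskip
\emph{Case 3: $u\in Z$.} List the cycle on $Z$ as $u=z_1,z_2,\dots,z_{2m}$, in the direction for which the gates are the pairs $\{z_{2t-1},z_{2t}\}$. Some clause contains no literal owned by Left, as the valuation would otherwise be winning for Satisfier. Let $\{z_{2r-1},z_{2r}\}$ be the first gate in the list that belongs to such a clause, and call this clause $c$. Right proceeds in three steps, during which $V_i,\dots,V_n$ stay quiet, so that by~\eqref{eq:quiet} only clause-edges could give Left a threat.
\begin{enumerate}[label=(\arabic*),itemsep=2pt]
\item For $t=1,\dots,r-1$, she picks $z_{2t}$. At that point she owns a vertex in each of the first $t$ gates and the others are intact, so Left has no threat and is forced to pick the mate $z_{2t+1}$.
\item She takes a side of every $V_k$ with $k\ge i$. If $y_k$ or $\bar y_k$ occurs in $c$, she chooses the side containing that literal. Left thus receives no literal of $c$, and the clause-edges of $c$ contain no vertex of his other than $z_{2r-1}$. Every other clause-edge is dead or has an intact gate, so he still has no threat.
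\item She picks $z_{2r}$.
\end{enumerate}
Now Left is to move, and all fork-edges are dead, as are the clause-edges through the first $r$ gates. Lemma~\ref{lem:pairing} applies to the pairs $X_i,\dots,X_n$ together with the remaining gates.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A $3$-uniform blue hypergraph and a red perfect matching on $6n+2m$ vertices suffice to encode a quantified formula with $2n$ variables and $m$ clauses of any size. This gives the theorem of Galliot and S\'enizergues and its consequence for Maker-Maker games of rank~$4$. The red matching plays an essential role: without red edges we would have a Maker-Breaker game of rank~$3$, which can be solved in polynomial time \cite{GGS}.

The hypergraph built for Corollary~\ref{cor:mm} has edges of sizes $2$, $3$ and $4$, and its degrees are unbounded, so our argument does not replace that of Galliot \cite{Galliot} for $4$-uniform hypergraphs of bounded degree. As far as we know, the complexity of Maker-Maker games of rank~$3$ remains open, although hardness is known for positions reached after one round of play \cite{GSunified}.

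\end{document}
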